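\documentclass{article}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\calO{\mathcal{O}}
\def\calL{\mathcal{L}}
\def\fS{\mathfrak{S}}
\def\fM{\mathfrak{M}}
\def\Fil{\mathrm{Fil}}
\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}}
\def\Mat{\mathrm{M}}
\def\Frac{\mathrm{Frac}\,}
\def\st{\mathrm{st}}
\def\Fsep{F^{\mathrm{sep}}}
\def\BdR{B_{\mathrm{dR}}}
\def\Bcris{B_{\mathrm{cris}}}

\title{Hodge and tame inertia polygons of semi-stable representations:\\
a direct proof from the periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

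\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\bigskip

\noindent \hrulefill

\section{Introduction}

Throughout this note, $K$ is a complete discretely valued field of
characteristic $0$ with perfect residue field $k$ of characteristic $p>0$.
We put $W=W(k)$, $K_0=W[1/p]$ and $e=[K:K_0]$, and we write
$I\subset G_K=\Gal(\bar K/K)$ for the inertia group.

\medskip

A semi-stable $\Q_p$-representation $V$ of $G_K$, of dimension $d$, carries
two lists of $d$ integers. The first consists of its Hodge--Tate weights
$h_1\leq\cdots\leq h_d$, the cyclotomic character having weight $1$. For the
second, take a stable lattice $T\subset V$. Each Jordan--H\"older factor of
$(T/pT)|_I$ is given by a product of powers of Serre's fundamental
characters, with exponents between $0$ and $p-1$, not all equal to $p-1$
(see \cite[\S1]{serre}). These exponents, taken together, do not depend on
$T$. They are the tame inertia weights $i_1\leq\cdots\leq i_d$. The Hodge
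polygon of $V$ has slopes $h_j$, and its tame inertia polygon has slopes
$i_j/e$.

For crystalline representations of small weights and $e=1$, the two polygons
agree by the work of Fontaine and Laffaille \cite{FL}. In general they
differ. Their relative position was determined by Caruso and Savitt
\cite[th\'eor\`eme 1.1]{CS}, and our purpose is to give a simpler proof of
their result.

\begin{theo}[Caruso--Savitt]
\label{theo:main}
Let $r\geq0$ be an integer with $er<p-1$, and let $V$ be semi-stable with
Hodge--Tate weights in $[0,r]$. Then
$$e(h_1+\cdots+h_s)\leq i_1+\cdots+i_s\qquad(1\leq s\leq d),$$
and the two sides are equal for $s=d$.
\end{theo}

The proof in \cite{CS} rests on integral $p$-adic Hodge theory. It uses
Breuil's theorem on the existence of strongly divisible lattices
\cite{breuil}. It also uses Caruso's study of torsion Breuil modules
\cite{caruso}: they form an abelian category, whose simple objects and their
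Galois representations are known. Later work on such questions starts instead
from the modules constructed by Kisin \cite{kisin}. For crystalline
representations of unramified fields, this has led to the results of Bartlett
\cite{bartlett} and to the finer constraints, valid in all weights, of Bhatt,
Gee and Kisin \cite{BGK}.

The proof given here uses neither Breuil's nor Kisin's theorem, and no
category of integral or torsion objects. From $p$-adic Hodge theory it needs
only the basic properties of Fontaine's rings and of semi-stable
representations, together with the field of norms. The idea is as follows.
Among the period matrices of $V$ with entries in $A_{\mathrm{cris}}$, take
one whose determinant is as little divisible by $p$ as possible. Divide it by
a matrix $H$ over $W[[u]]$ which records the Hodge--Tate weights, and apply
Frobenius. The new matrix is minimal too. After enough repetitions, $H$ is
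equivalent modulo $p$ to a triangular matrix whose diagonal valuations are
the tame inertia weights. The theorem is then read off the principal minors.

\medskip

\noindent
{\it Remark.} Several ingredients are borrowed. Iterating a divided Frobenius
on lattices goes back to Laffaille \cite{laffaille} and Breuil
\cite[\S3.2]{breuil}, and was done over $W[[u]]$ by Genestier and Lafforgue
\cite{GL}. The reduction of minors modulo $p$ comes from \cite[\S3.2]{CS}.
Averaging against an almost integral element of trace $1$ is Tate's device
\cite{tate}. The estimate $w\mapsto pw-er$ is standard (see for instance
\cite[\S2.3]{CL}), and reading tame characters on valuations is due to Serre
\cite{serre} and Raynaud \cite{raynaud}. The point which we believe to be new
is that the iteration need not converge or become periodic: minimality of the
determinant does the work of a fixed point.

\medskip

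Section \ref{sec:prelim} states the classical facts that we use and extracts
a period matrix from $V$. Section \ref{sec:position} introduces minimal
period matrices and proves the theorem.

\section{Fontaine's theory}
\label{sec:prelim}

Replacing $K$ by the completion of its maximal unramified extension preserves
semi-stability, the integer $e$ and both lists of weights. We therefore
assume that $k$ is algebraically closed, so that $G_K=I$. We fix $V$, $T$ and
$r$ as above, a uniformizer $\pi$ of $K$ with minimal polynomial $E(u)$ over
$K_0$, and compatible roots $\pi^{1/p^n}$. Let $G_\infty\subset G_K$ be the
subgroup fixing all these roots.

\subsection{Characteristic $p$}

\paragraph{The field of norms}

Let $R=\varprojlim\calO_{\bar K}/p$, the limit being taken along Frobenius.
It is a perfect valuation ring and a $k$-algebra, with residue field $k$. We
write $\varphi$ for its $p$-th power map, $u$ for the element
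$(\pi^{1/p^n})_n$, and $v$ for the valuation with $v(u)=1$. The valuation of
a vector or a matrix is the least valuation of its entries. The group
$G_\infty$ fixes $F=k((u))$. By the theorem of Fontaine and Wintenberger
\cite{wintenberger}, $\Frac R$ contains a separable closure $\Fsep$ of $F$ as
a dense subfield, and $G_\infty\to\Gal(\Fsep/F)$ is an isomorphism.

\paragraph{Tame characters}

For $x\in\Z_{(p)}$, let $\theta_x(g)\in k^\times$ be the residue class of
$g(\pi^x)/\pi^x$. Every character $I\to k^\times$ with open kernel is
$\theta_x$ for a unique $x\in\Z_{(p)}\cap[0,1)$ \cite[\S1.7]{serre}. An
irreducible $\F_p$-representation of $I$ with weights $a_0,\ldots,a_{f-1}$
splits over $k$ into the characters
$\theta_x,\theta_{px},\ldots,\theta_{p^{f-1}x}$, where
$$x=\frac{a_0+a_1p+\cdots+a_{f-1}p^{f-1}}{p^f-1}.$$
The expansion of the real number $x$ in base $p$ repeats the digits
$a_{f-1},\ldots,a_0$, and multiplication by $p$ shifts them. Hence, if
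$\theta_{x_1},\ldots,\theta_{x_d}$ (with $0\leq x_j<1$) are the
Jordan--H\"older factors of $k\otimes T/pT$, then
\begin{equation}
\label{eq:digits}
\text{the tame inertia weights of $V$ are }
\lfloor px_1\rfloor,\ldots,\lfloor px_d\rfloor\text{, up to order.}
\end{equation}
These characters can be seen in $R$. If $z\in R$ is nonzero and
$v(z)\in\Z_{(p)}$, then
\begin{equation}
\label{eq:theta}
\text{the residue class of $g(z)/z$ is $\theta_{v(z)}(g)$.}
\end{equation}
Indeed, the usual multiplicative map $z\mapsto z^\sharp$ to the completion of
$\bar K$ is equivariant and compatible with residue classes, and $z^\sharp$
is $\pi^{v(z)}$ times a unit. Finally, $\theta_x$ is determined by its
restriction to $G_\infty$, because the fields $K(\pi^{1/p^n})$ have $p$-power
degree over $K$.

\subsection{Characteristic $0$}

\paragraph{Period rings}

Our reference for this paragraph is \cite{fontaine1}. We also write $u$ for
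the Teichm\"uller lift of $u$. This embeds $\fS=W[[u]]$ in $W(R)$, with
$\varphi(u)=u^p$. The element $E=E(u)$ is a uniformizer of $\BdR^+$. An
element of $\fS$ or of $W(R)$ which is divisible by $E^s$ in $\BdR^+$ is
divisible by $E^s$ in the smaller ring.

The ring $A=A_{\mathrm{cris}}\subset\BdR^+$ consists of the sums
$\sum a_nE^n/n!$ with $a_n\in W(R)$ tending $p$-adically to $0$. It is
$p$-adically separated, and $\varphi(E)\in pA^\times$. With
$\Fil^sA=A\cap E^s\BdR^+$, one has
$$A/\Fil^sA=W(R)/E^s\quad(s\leq p),\qquad
\varphi(\Fil^sA)\subset p^sA\quad(s\leq p-1).$$
In particular $A/(p,\Fil^sA)=R/u^{es}$ for $s\leq p$. We denote by $\bar x$
the image of $x\in A$ in $R/u^{ep}$. For $x\in\fS$, we also use $\bar x$ for
its image in $k[[u]]$.

We have $B_\st=\Bcris[\ell]$, where $\ell=\log u$ is fixed by $G_\infty$ and
$\varphi(\ell)=p\ell$. We embed $B_\st$ in $\BdR$ by sending $\ell$ to
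$\log(u/\pi)$. We shall use \cite[th\'eor\`eme 5.3.7]{fontaine1} in the
following form:
\begin{equation}
\label{eq:plus}
\text{if $x\in\Bcris$ and $\varphi^n(x)\in\BdR^+$ for all $n\geq0$, then
$\varphi^2(x)\in A[1/p]$.}
\end{equation}

\paragraph{The divided Frobenius}

For $x\in\Fil^rA$, put $\varphi_r(x)=\varphi(x)/\varphi(E)^r\in A$.

\begin{lemma}
\label{lem:phir}
Let $x\in\Fil^rA$ and $y\in R$ satisfy $\bar x\equiv y\pmod{u^{e(r+1)}}$.
Then $y\in u^{er}R$ and
$\overline{\varphi_r(x)}\equiv(y/u^{er})^p\pmod{u^{ep}}$. If $y=0$, then
$\varphi_r(x)\in pA$.
\end{lemma}

\begin{proof}
Write $x=E^ra+b$ with $a\in W(R)$ and $b\in\Fil^{r+1}A$. Then
$y\in u^{er}R$ and $y/u^{er}\equiv\bar a\pmod{u^e}$. As $r+1\leq p-1$, we
have $\varphi_r(x)\equiv\varphi(a)\pmod{pA}$, which gives the congruence. If
$y=0$, then $a\in(p,E)$, so $\varphi(a)\in pA$.
\end{proof}

\paragraph{The periods of $V$}

Let $\calO=K[[u-\pi]]\subset\BdR^+$. This discrete valuation ring is the
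$E$-adic completion of $\fS[1/p]$. Put
$\Delta=\mathrm{diag}(E^{h_1},\ldots,E^{h_d})$ and $h=h_1+\cdots+h_d$. The
next lemma is all that we need of semi-stability.

\begin{lemma}
\label{lem:periods}
There is a matrix $\Pi\in\Mat_d(A[1/p])$ such that:
\begin{enumerate}
\item[(a)] the $K_0$-span of its rows is stable under $G_\infty$ and
isomorphic to $K_0\otimes V$ as a representation of $G_\infty$;
\item[(b)] it lies in $\GL_d(\BdR^+)\cdot\Delta\cdot\GL_d(\calO)$;
\item[(c)] $\varphi(\Pi)=\Pi\Phi$, where $\Phi\in\GL_d(K_0)$ and
$\det\Phi\in p^hW^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall from \cite{fontaine2} that $D=\Hom_{G_K}(V,B_\st)$ has dimension $d$
over $K_0$, that $\varphi$ acts on it with determinant of valuation $h$, and
that $d/d\ell$ acts on it nilpotently. Moreover
$\BdR\otimes_{K_0}D\to\Hom(V,\BdR)$ is an isomorphism of filtered spaces.
Thus $K\otimes_{K_0}D$ has a basis $(\delta'_j)$ for which the
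$E^{-h_j}\delta'_j$ form a basis of $\Hom(V,\BdR^+)$.

Choose bases $(v_i)$ of $V$ and $(\delta_j)$ of $D$. By what precedes,
$\Pi_\st=(\delta_j(v_i))_{i,j}$ satisfies (a), (b) and (c). It is a
polynomial in $\ell$, and we let $\Pi\in\Mat_d(\Bcris)$ be its constant term.
If $N$ is the matrix of $d/d\ell$ on $D$, Taylor's formula gives
$\Pi=\Pi_\st\exp(-\ell N)$. Since $\ell\in\calO$, the matrix $\Pi$ satisfies
(b). In particular its rows are independent. Taking constant terms commutes
with $G_\infty$ and with $\varphi$, so $\Pi$ also satisfies (a) and (c).
Lastly, $\varphi^n(\Pi)\in\Pi\cdot\GL_d(K_0)\subset\Mat_d(\BdR^+)$ for every
$n$. By \eqref{eq:plus}, the entries of $\varphi^2(\Pi)$, and hence those of
$\Pi$, lie in $A[1/p]$.
\end{proof}

\section{Relative position of the two polygons}
\label{sec:position}

\subsection{The notion of a minimal period matrix}

Let $\Sigma$ be the ring obtained from the factorial ring $\fS$ by inverting
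$p$ and the $\varphi^n(E)$ for $n\geq1$. These elements are prime in $\fS$
(the $\varphi^n(E)$ are Eisenstein polynomials) and lie in $pA^\times$. It
follows that
$$\Sigma\subset A[1/p]\cap\calO\qquad\text{and}\qquad
\Sigma^\times\subset p^\Z A^\times.$$
The ring $\Sigma$ is stable under $\varphi$ and fixed pointwise by
$G_\infty$.

\begin{deftn}
A \emph{period matrix} is a matrix $X=P\,\Pi\,Q$, with $P\in\GL_d(K_0)$ and
$Q\in\GL_d(\Sigma)$, whose entries lie in $A$. Let $c(X)$ be the integer such
that $\det X\in p^{c(X)}A^\times\det\Pi$. We call $X$ \emph{minimal} if
$c(X)$ is as small as possible.
\end{deftn}

Minimal period matrices exist. Indeed, $p^n\Pi$ is a period matrix for large
$n$, and $c$ is bounded below because $\det\Pi\neq0$ and $\bigcap p^nA=0$.
Every period matrix inherits properties (a) and (b) of Lemma
\ref{lem:periods}.

\begin{lemma}
\label{lem:sat}
Let $X$ be minimal. If a row vector $\lambda\in K_0^d$ satisfies
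$\lambda X\in A^d$, then $\lambda\in W^d$.
\end{lemma}

\begin{proof}
If $\lambda_i\notin W$, replace the $i$-th row of $X$ by $\lambda X$. This
gives a period matrix of determinant $\lambda_i\det X$, against minimality.
\end{proof}

\begin{prop}
\label{prop:step}
Let $X$ be minimal. There is a matrix $H\in\Mat_d(\fS)$ such that:
\begin{enumerate}
\item[(1)] $\det H\in E^h\fS^\times$, and $E^{h_1+\cdots+h_s}$ divides every
$s\times s$ minor of $H$;
\item[(2)] $E^rH^{-1}\in\Mat_d(\fS)$ and $XH^{-1}\in\Mat_d(\BdR^+)$;
\item[(3)] $X'=\varphi(X)\varphi(H)^{-1}=\varphi_r(X\cdot E^rH^{-1})$ is a
minimal period matrix.
\end{enumerate}
\end{prop}

\begin{proof}
Write $X=U\Delta C$ with $U\in\GL_d(\BdR^+)$ and $C\in\GL_d(\calO)$. Since
$0\leq h_j\leq r$, the lattice of column vectors
$\calL=(\Delta C)^{-1}\calO^d$ lies between $\calO^d$ and $E^{-r}\calO^d$.
Put $\fM=\calL\cap E^{-r}\fS^d$. This $\fS$-module contains $\fS^d$. It spans
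$\calL$ over $\calO$, because $\fS[1/p]\to\calO/E^r$ is onto. As $p$ is
invertible in $\calO$, the quotient $\fM/p\fM$ embeds in
$E^{-r}\fS^d/p\simeq k[[u]]^d$. By Nakayama's lemma $\fM$ is generated by $d$
elements. Having rank $d$, it is free.

Define $H$ by taking a basis of $\fM$ as the columns of $H^{-1}$. The
inclusions $\fS^d\subset\fM\subset E^{-r}\fS^d$ say that $H$ and $E^rH^{-1}$
have entries in $\fS$. In particular $\det H$ is a unit times a power of $E$.
The equality $\calO\fM=\calL$ says that $H\in\GL_d(\calO)\Delta C$. This
proves (2) and, by the Cauchy--Binet formula, (1).

By (2), the entries of $X\cdot E^rH^{-1}$ lie in $\Fil^rA$, so those of $X'$
lie in $A$. If $X=P\,\Pi\,Q$, then
$X'=\varphi(P)\,\Pi\,\big(\Phi\varphi(Q)\varphi(H)^{-1}\big)$, so $X'$ is a
period matrix. Both $\det\Phi$ and $\varphi(\det H)$ belong to $p^hA^\times$.
Therefore $c(X')=c(X)$.
\end{proof}

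\subsection{Proof of Theorem \ref{theo:main}}

Start from a minimal period matrix $X_0$. Proposition \ref{prop:step} yields
matrices $H_n$ and minimal period matrices
$$X_{n+1}=\varphi(X_n)\varphi(H_n)^{-1}\qquad(n\geq0).$$
By Lemma \ref{lem:sat}, the $W$-span of the rows of $X_n$ is a
$G_\infty$-stable lattice in a representation isomorphic to $K_0\otimes V$.
We can thus write
$$g(X_n)=\rho_n(g)X_n\quad\text{with }\rho_n(g)\in\GL_d(W)
\qquad(g\in G_\infty).$$
One has $\rho_n(gg')=\rho_n(g')\rho_n(g)$ and
$\rho_{n+1}=\varphi(\rho_n)$. By the Brauer--Nesbitt theorem, the reductions
of all these lattices have the same Jordan--H\"older factors as
$(k\otimes T/pT)|_{G_\infty}$. These factors are characters. Multiplying
$X_0$ on the left by an element of $\GL_d(W)$ before starting, we may
therefore assume that $\bar\rho_0=\rho_0\bmod p$ is lower triangular. Then
every $\bar\rho_n$ is lower triangular, and its diagonal entries are the
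restrictions of $\theta_{x_1},\ldots,\theta_{x_d}$ in some order.

\subsubsection*{First step: lifting to $R$}

\begin{lemma}
\label{lem:lift}
There are matrices $Z_n\in\Mat_d(R)$, with entries in $\Fsep$ for all large
$n$, such that for $n\geq0$ and $g\in G_\infty$:
$$\varphi(Z_n)=Z_{n+1}\bar H_{n+1},\qquad g(Z_n)=\bar\rho_n(g)Z_n,\qquad
Z_n\bar H_n\equiv\bar X_n\pmod{u^{e(r+1)}}.$$
\end{lemma}

\begin{proof}
By density, $\bar X_0\in\Mat_d(R/u^{ep})$ has a lift $Y$ with entries in
$R\cap F'$, for some finite Galois extension $F'/F$. Enlarge $F'$ so that
$\bar\rho_0$ factors through $\Gamma=\Gal(F'/F)$. Take an element of $F'$ of
trace $1$, and let $\alpha$ be its $p^m$-th root, with $m$ so large that
$v(\alpha)\geq-1$. The group $\Gamma$ acts on $(F')^{1/p^m}$, and
$\sum_{g\in\Gamma}g(\alpha)=1$. The matrix
$$Y_0=\sum_{g\in\Gamma}g(\alpha)\,\bar\rho_0(g)^{-1}g(Y)$$
satisfies $g(Y_0)=\bar\rho_0(g)Y_0$. Since
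$\bar\rho_0(g)^{-1}g(Y)\equiv Y\pmod{u^{ep}}$, we also have
$v(Y_0-Y)\geq ep-1\geq e(r+1)$.

Now set $Z_n=Y_n\bar H_n^{-1}$ and $Y_{n+1}=\varphi(Z_n)$. The two equalities
of the lemma follow at once. Suppose that $Y_n$ has entries in $R$ and is
congruent to $\bar X_n$ modulo $u^{e(r+1)}$, as is the case for $n=0$. Apply
Lemma \ref{lem:phir} to the entries of $X_n\cdot E^rH_n^{-1}$ and
$Y_n\cdot u^{er}\bar H_n^{-1}$. It shows that $Z_n$ has entries in $R$ and
that $Y_{n+1}\equiv\bar X_{n+1}\pmod{u^{ep}}$, so the induction continues.
Finally, $Z_n\in\varphi^n(Y_0)\GL_d(F)$ has entries in $F'$ for $n\geq m$.
\end{proof}

\subsubsection*{Second step: the bound given by minimality}

\begin{lemma}
\label{lem:bound}
For every $n$ and every nonzero row vector $\lambda\in(\Frac R)^d$, one has
$v(\lambda Z_n)<v(\lambda)+1$. In particular $\det Z_n\neq0$.
\end{lemma}

\begin{proof}
We may assume that $v(\lambda)=0$. Put $w_m=v(\varphi^m(\lambda)Z_{n+m})$ and
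suppose that $w_0\geq1$. The matrices $u^{er}\bar H_j^{-1}$ are integral, so
$w_{m+1}\geq pw_m-er$. As $er<p-1$, induction gives $w_m\geq m+1$.

Let $\lambda_0\in k^d\setminus\{0\}$ be the residue class of $\lambda$. Then
$\varphi^m(\lambda-\lambda_0)$ tends to $0$. Hence, for large $m$, the vector
$\varphi^m(\lambda_0)Z_{n+m}$ vanishes modulo $u^{e(r+1)}$. By Lemma
\ref{lem:lift}, so does $\varphi^m(\lambda_0)\bar X_{n+m}$. Lift
$\varphi^m(\lambda_0)$ to $\mu\in W^d$. The last assertion of Lemma
\ref{lem:phir} gives
$$\varphi(\mu)X_{n+m+1}=\varphi_r\big(\mu X_{n+m}\cdot E^rH_{n+m}^{-1}\big)
\in pA^d.$$
Since $\varphi(\mu)/p\notin W^d$, this contradicts Lemma \ref{lem:sat}.
\end{proof}

\subsubsection*{Third step: reading the weights on a diagonal}

Let $n$ be large. Since $\bar\rho_n$ is lower triangular, the $\Fsep$-span of
the first $j$ rows of $Z_n$ is stable under $\Gal(\Fsep/F)$, hence defined
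over $F$. Choose a basis of $k[[u]]^d$ adapted to the resulting flag of
$F^d$, and let $Q_n\in\GL_d(k[[u]])$ have this basis as its rows. Then
$Z_n=L_nQ_n$, where $L_n$ is lower triangular with entries in $R\cap\Fsep$.

Let $z_{n,j}$ be the $j$-th diagonal entry of $L_n$, and put
$x_{n,j}=v(z_{n,j})$. The $j$-th row $\lambda$ of $L_n^{-1}$ satisfies
$v(\lambda)\leq-x_{n,j}$ and $v(\lambda Z_n)=0$. Lemma \ref{lem:bound}
therefore gives
$$0\leq x_{n,j}<1.$$
The group $G_\infty$ acts on $z_{n,j}$ through the $j$-th diagonal character
of $\bar\rho_n$. This character has order prime to $p$, so a prime-to-$p$
power of $z_{n,j}$ lies in $F$, and $x_{n,j}\in\Z_{(p)}$. By
\eqref{eq:theta}, the character is $\theta_{x_{n,j}}$. Thus
$x_{n,1},\ldots,x_{n,d}$ is a permutation of $x_1,\ldots,x_d$, and by
\eqref{eq:digits} the $\lfloor px_{n,j}\rfloor$ are the tame inertia weights.

The relation $\varphi(Z_n)=Z_{n+1}\bar H_{n+1}$ now reads
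$$L_{n+1}^{-1}\,\varphi(L_n)=Q_{n+1}\,\bar H_{n+1}\,\varphi(Q_n)^{-1}.$$
Call this matrix $M$. The left side shows that $M$ is triangular, with
diagonal valuations $px_{n,j}-x_{n+1,j}$. The right side shows that these are
integers. As $0\leq x_{n+1,j}<1$, they are equal to
$\lfloor px_{n,j}\rfloor$. The diagonal valuations of $M$ are therefore
$i_1,\ldots,i_d$ in some order, and $M$ has a principal $s\times s$ minor of
valuation $i_1+\cdots+i_s$.

On the other hand $\bar E=u^e$. By Proposition \ref{prop:step}(1), every
$s\times s$ minor of $\bar H_{n+1}$ has valuation at least
$e(h_1+\cdots+h_s)$, with equality when $s=d$. The same holds for $M$, since
$Q_{n+1}$ and $\varphi(Q_n)$ lie in $\GL_d(k[[u]])$. This proves Theorem
\ref{theo:main}. \qed

\subsubsection*{Remarks}

\paragraph{The role of the hypotheses}

Semi-stability enters only through Lemma \ref{lem:periods}. The inequality
$er<p-1$ enters only in Lemma \ref{lem:bound}; everything before it needs
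just $r<p-1$. Examples in \cite[\S3.2]{CS} show that the theorem fails for
$er=p-1$, and also for potentially crystalline representations.

\paragraph{Serre's bound}

The matrix $u^{er}M^{-1}$ is integral, so $i_j\leq er$ for all $j$. This is
the bound predicted by Serre, for which see \cite{caruso}. We did not assume
it, so the argument reproves it for semi-stable representations.

\end{document}
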